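\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\G}{\mathcal G_\lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\Es}{\mathcal E_{\mathrm{sym}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Point interactions and the optimal one-sided bound]
{Point interactions and sign-changing singular solutions: the optimal one-sided bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35A21, 35B40, 35Q40, 47H11}
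\keywords{Semilinear elliptic equations, isolated singularities, point interactions, sign-changing solutions, Borsuk--Ulam theorem}

\begin{document}

\begin{abstract}
We study real solutions of $(-\Delta+\lambda)u=|u|^{p-1}u$ with an isolated singularity, for $1<p<d/(d-2)$. In dimensions $d=2,3$, Boni, Noja and Scandone showed that the solutions which vanish at infinity and are bounded below by a multiple of the Green function are exactly the solutions of an equation with a point interaction. They left open whether the lower bound is needed. We prove that it cannot be dropped for any $p$, and we determine the optimal bound. The threshold is $|x|^{1-d}$, $|x|^{1-d}|\ln|x||^{-(d-1)/2}$ or $|x|^{-2/(p-1)}$, according as $p$ is smaller than, equal to, or larger than $(d+1)/(d-1)$. In particular, square integrability can replace the bound if and only if $p\le 1+4/d$. The proof rests on a classification of isolated singularities, in every dimension, with no assumption on sign or growth. We also construct solutions for which $|x|^{2/(p-1)}u$ is unbounded at the origin.
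\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with real-valued solutions of the equation
\begin{equation}\label{eq:main}
(-\Delta+\lambda)u=|u|^{p-1}u,\qquad x\in\R^d\setminus\{0\},
\end{equation}
where, throughout,
\begin{equation}\label{eq:range}
d\ge2,\qquad \lambda>0,\qquad p>1,\qquad (d-2)p<d .
\end{equation}
Let $\G$ be the Green function of $-\Delta+\lambda$. In the range \eqref{eq:range}, a positive solution is either regular at the origin or asymptotic to a multiple of $\G$; see \cite{Lions,BL,Veron-book}.

When $d=2,3$, multiples of $\G$ are also the singularities carried by the domain of the Laplacian with a point interaction, $-\Delta_\alpha$. Boni, Noja and Scandone \cite{BNS} turned this analogy into an equivalence between \eqref{eq:main} and the family of equations
\begin{equation}\label{eq:point}
(-\Delta_\alpha+\lambda)u=|u|^{p-1}u,\qquad \alpha\in\R\cup\{\infty\}.
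\end{equation}
They used it to find infinitely many singular solutions of \eqref{eq:main} by variational methods. The existence theory for \eqref{eq:point} has since been extended to indefinite actions \cite{BMPS}, and the defocusing equation has been studied in \cite{FOR,IR}.

The equivalence in \cite{BNS} allows $u$ to change sign, but it requires the a priori bound
\begin{equation}\label{eq:green-bound}
u\ge -c\,\G\quad\text{near the origin, for some }c>0 .
\end{equation}
Whether this hypothesis is needed is left open in \cite[Section 2.5]{BNS}. Our purpose is to answer this question and to find the weakest lower bound under which the equivalence holds.

We first classify all isolated singularities of \eqref{eq:main}, without any hypothesis (Theorem \ref{th:class}). The main difficulty is that, for sign-changing solutions, the scale-invariant estimate
\begin{equation}\label{eq:scale}
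|u(x)|\le C|x|^{-2/(p-1)}\quad\text{near the origin}
\end{equation}
is not available. We show that it follows from the corresponding bound on the negative part alone, imposed only on an arbitrarily sparse sequence of annuli. We deduce that \eqref{eq:green-bound} can be replaced by a much weaker condition (Theorem \ref{th:equiv}).

We then prove that the new condition is optimal (Theorem \ref{th:opt} and Corollary \ref{co:opt}). For every $d$ and $p$ there are solutions which vanish at infinity, grow exactly at the threshold rate, and do not solve \eqref{eq:point}. The constant in our condition is sharp as well for solutions in a punctured ball. For solutions vanishing at infinity we prove its sharpness when $d=2$ or $p\le\frac{d+1}{d-1}$.

Finally, we show that \eqref{eq:scale} itself can fail, for every choice of the parameters in \eqref{eq:range} (Theorem \ref{th:ess}). To our knowledge, no such solution was known before.

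\subsection*{Structure of the paper}
The results are stated in Section \ref{sec:main}, which ends with a comparison with earlier work. They are proved in Section \ref{sec:proofs}. Section \ref{sec:remarks} describes what remains open. A technical lemma on solutions of size $o(|x|^{-2/(p-1)})$ is proved in Appendix \ref{app}.

\subsection*{Notation}
\begin{itemize}
\item[-] We set $f(s):=|s|^{p-1}s$, $u^\pm:=\max\{\pm u,0\}$, and
\[
m:=\frac2{p-1},\quad \kappa:=m-d+2,\quad a:=m+\kappa,\quad \ell:=m\kappa,\quad p_*:=\frac{d+1}{d-1}.
\]
By \eqref{eq:range}, $0<\kappa\le m$ and $d/m<p$. The numbers $\kappa-1$, $\ell-(d-1)$ and $p_*-p$ have the same sign.
\item[-] $B_r$ is the open ball of radius $r$ about $0$, and $\A_r:=\{r\le|x|\le2r\}$.
\item[-] $\Sp$ is the unit sphere, $\|\cdot\|$ is the norm of $L^2(\Sp)$, and $\HH_k$ is the space of spherical harmonics of degree $k$. A family of functions on $\Sp$ \emph{approaches} a set if its distance from that set in $\mathcal C(\Sp)$ tends to zero.
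\item[-] A \emph{local solution} is a $\mathcal C^2$ solution of \eqref{eq:main} in some $B_R\setminus\{0\}$. A \emph{decaying solution} is a $\mathcal C^2$ solution in $\R^d\setminus\{0\}$ which tends to zero at infinity.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Point interactions}
Let $d=2,3$. The self-adjoint extensions of the Laplacian defined on $\mathcal C_0^\infty(\R^d\setminus\{0\})$ form a family $-\Delta_\alpha$, $\alpha\in\R\cup\{\infty\}$, in which $\alpha=\infty$ is the free Laplacian \cite{AGHH}. For $\alpha\in\R$, the domain consists of the functions $u=w+q\G$ with $w\in H^2(\R^d)$ and $w(0)=(\alpha+c_{d,\lambda})q$, where $c_{d,\lambda}$ is an explicit constant. On such functions, $(-\Delta_\alpha+\lambda)u=(-\Delta+\lambda)w$. Let $H^s_\alpha$ be the Sobolev scale generated by $-\Delta_\alpha$.

We call $u$ a \emph{point-interaction solution} if, for some $\alpha\in\R\cup\{\infty\}$, it solves \eqref{eq:point} in the following sense, taken from \cite{BNS}.
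\begin{itemize}
\item[-] Trace Regime ($d=2$, or $d=3$ and $p<2$): $u\in H^s_\alpha$ for some $s>\frac d2$, and \eqref{eq:point} holds in $H^{s-2}_\alpha$.
\item[-] Free Regime ($d=3$ and $2\le p<3$): $u\in H^s_\alpha$ for some $s\in(\frac12,2]$, and \eqref{eq:point} holds in $H^{s-2}(\R^3)$.
\end{itemize}
The result that we improve reads as follows.

\begin{proposition}[{\cite[Theorems 2.3 and 2.4]{BNS}}]\label{pr:BNS}
Let $d=2,3$. A function $u$ is a point-interaction solution if and only if it is a decaying solution satisfying \eqref{eq:green-bound}. In that case $u/\G$ has a finite limit at the origin. In the Trace Regime, the point-interaction solutions are exactly the critical points of the action functionals of \eqref{eq:point}, as $\alpha$ varies.
\end{proposition}

\subsection{Classification of isolated singularities}
Let $\E$ be the set of nonzero solutions $\omega\in\mathcal C^2(\Sp)$ of
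\begin{equation}\label{eq:sphere}
-\Delta_\Sp\,\omega=\ell\omega+f(\omega).
\end{equation}
Equivalently, $|x|^{-m}\omega(x/|x|)$ solves \eqref{eq:main} with $\lambda=0$. Since $\ell>0$, integration over $\Sp$ shows that every element of $\E$ changes sign.

\begin{theorem}\label{th:class}
Every local solution $u$ has exactly one of the following behaviors as $r=|x|\to0$.
\begin{itemize}
\item[(G)] \emph{Green type.} $u/\G\to q\in\R$. If $q=0$, the singularity is removable.
\item[(M)] \emph{Multipole.} There is an integer $k$, $1\le k\le\kappa$, such that either
\begin{itemize}
\item[-] $k<\kappa$ and $r^{d-2+k}u(r\,\cdot)$ converges uniformly to an element of $\HH_k\setminus\{0\}$, or
\item[-] $k=\kappa$ and $r^m|\ln r|^{m/2}u(r\,\cdot)$ approaches a compact subset of $\HH_k\setminus\{0\}$.
\end{itemize}
\item[(S)] \emph{Self-similar.} $r^mu(r\,\cdot)$ approaches a compact subset of $\E$.
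\item[(E)] \emph{Essential.} Both $r^m\max_{\A_r}u^+$ and $r^m\max_{\A_r}u^-$ tend to $+\infty$.
\end{itemize}
\end{theorem}

\subsection{The equivalence under the optimal bound}
We define a rate $\Phi$ and a constant $c_*$ by
\[
\Phi(r):=\begin{cases}
r^{1-d},&p<p_*,\\
r^{1-d}|\ln r|^{-\frac{d-1}2},&p=p_*,\\
r^{-m},&p>p_*,
\end{cases}
\qquad
c_*:=\begin{cases}
0,&p<p_*,\\
\Big(\frac{(d-1)|\Sp|}{2\int_\Sp|\theta_1|^{p+1}}\Big)^{\frac{d-1}2},&p=p_*,\\
\inf_{\omega\in\E}\max_\Sp\omega^-,&p>p_*.
\end{cases}
\]
In all cases $\G=o(\Phi)$ at the origin. At $p=p_*$ one finds $c_*=2/\sqrt3$ if $d=2$, and $c_*=4$ if $d=3$. For $d=2$ and $p>3$, the constant $c_*$ is determined by the quadrature \eqref{eq:period} below. Given a local solution $u$, we set
\[
\Lambda(u):=\liminf_{r\to0}\ \max_{x\in\A_r}\frac{u^-(x)}{\Phi(|x|)} ,
\]
and we replace \eqref{eq:green-bound} by the condition
\begin{equation}\label{eq:optimal}
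\Lambda(u)=0\quad\text{if }p<p_*,\qquad\qquad \Lambda(u)<c_*\quad\text{if }p\ge p_* .
\end{equation}

\begin{theorem}\label{th:equiv}
If $p\ge p_*$, then $0<c_*<\infty$. A local solution is of type \textup{(G)} if and only if it satisfies \eqref{eq:optimal}. Hence, for $d=2,3$, the following are equivalent:
\begin{itemize}
\item[(i)] $u$ is a decaying solution satisfying \eqref{eq:optimal};
\item[(ii)] $u$ is a point-interaction solution.
\end{itemize}
Moreover, a local solution $u$ satisfies \eqref{eq:optimal} automatically in each of these cases:
\begin{itemize}
\item[(a)] $u$ is radial;
\item[(b)] $d=2,3$, $p\le1+\frac4d$, and $u^-$ is square integrable near the origin.
\end{itemize}
\end{theorem}

The next result shows that \eqref{eq:optimal} cannot be relaxed. We set $\delta_0:=(\lambda/2)^{1/(p-1)}$.

\begin{theorem}\label{th:opt}
\textup{(i)} For every $\delta\in(0,\delta_0]$ there is an exponentially decaying solution $u_\delta$, odd in $x_d$ and positive for $x_d>0$, such that $\max_{|x|\ge1}|u_\delta|=\delta$ and the limit
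\[
c_\delta:=\lim_{r\to0}\ \max_{|x|=r}\frac{u_\delta^\pm(x)}{\Phi(r)}
\]
exists in $(0,\infty)$. If $p<p_*$, then $c_\delta\to0$ as $\delta\to0$. If $p=p_*$, or if $d=2$ and $p>p_*$, then $c_\delta=c_*$.

\textup{(ii)} For every $\omega\in\E$ there is a local solution with $r^mu(r\,\cdot)\to\omega$ uniformly. For every $p>p_*$ there is a local solution with $\Lambda(u)=c_*$.
\end{theorem}

Thus, in the whole Trace Regime and at $d=3$, $p=2$, both the rate and the constant in \eqref{eq:optimal} are optimal for the equivalence. For hypotheses which, like \eqref{eq:green-bound}, contain an unspecified constant, we obtain a complete answer in both regimes.

\begin{corollary}\label{co:opt}
Let $d=2,3$.
\begin{itemize}
\item[(i)] Let $\Psi:(0,1)\to(0,\infty)$ be nonincreasing. The decaying solutions which satisfy $u\ge-c\Psi(|x|)$ near the origin, for some $c>0$, are all point-interaction solutions if and only if $\liminf_{r\to0}\Psi(r)/\Phi(r)=0$.
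\item[(ii)] The decaying solutions in $L^2(\R^d)$ are all point-interaction solutions if and only if $p\le1+\frac4d$.
\end{itemize}
\end{corollary}

\subsection{Essential singularities}
Solutions of types (G), (M) and (S) satisfy \eqref{eq:scale}. Our last result shows that the fourth alternative cannot be removed from Theorem \ref{th:class}.

\begin{theorem}\label{th:ess}
Let $h:(0,1)\to(0,\infty)$ satisfy $h(r)\to\infty$ as $r\to0$. There is an exponentially decaying solution $u$ of type \textup{(E)} such that $|u(x)|\le h(|x|)|x|^{-m}$ near the origin.
\end{theorem}

In the variable $t=-\ln|x|$, this solution undergoes infinitely many transitions between elements of $\E$ of higher and higher energy. We force the transitions by prescribing zeros of $u$ on the $x_d$-axis.

\subsection{Comparison with earlier work on singular solutions}
Once \eqref{eq:scale} is known, the study of an isolated singularity through the Emden--Fowler variables and a Lyapunov function is classical \cite{GS1,Veron81,BV}. The exponent $p_*$ and the multipole expansion appear in the work of V\'eron \cite{Veron81} and of Chen, Matano and V\'eron \cite{CMV} on the absorption equation, for which \eqref{eq:scale} always holds. Sign-changing solutions of planar source equations were studied by Bidaut-V\'eron and Bouhar \cite{BB}. Our treatment of the alternatives (G), (M) and (S) follows this tradition. The new point in Theorem \ref{th:class} is that no growth is assumed, and that the failure of \eqref{eq:scale} is seen by each of $u^+$ and $u^-$ on every small annulus.

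The rate $\Phi$ is familiar from boundary singularities of positive solutions of $-\Delta u=u^p$, which become interior singularities after an odd reflection. For $p\ge p_*$ these were classified by Bidaut-V\'eron, Ponce and V\'eron \cite{BPV}, who also found the logarithmic profile at $p=p_*$ and its constant. Such solutions were constructed in \cite{DMP} and, recently, in \cite{AKW,SZ}. Theorem \ref{th:opt}(i) is a counterpart with $\lambda>0$. Theorem \ref{th:equiv} says that no singularity outside the Green class, whatever its nodal set, has a negative part of smaller order than these examples.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Classification and equivalence}
To a solution $u$ we always associate $v(t,\theta):=e^{-mt}u(e^{-t}\theta)$, $\theta\in\Sp$. It satisfies
\begin{equation}\label{eq:cyl}
v_{tt}+av_t+\Delta_\Sp v+\ell v+f(v)=\lambda e^{-2t}v .
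\end{equation}
We set
\begin{gather*}
J(\phi):=\int_\Sp\Big(\frac12|\nabla\phi|^2-\frac\ell2\phi^2-\frac{|\phi|^{p+1}}{p+1}\Big),\\
W(t):=J(v(t))+\frac\lambda2e^{-2t}\|v(t)\|^2-\frac12\|v_t(t)\|^2,\qquad H(t):=\frac12\|v(t)\|^2 .
\end{gather*}
Multiplying \eqref{eq:cyl} by $v_t$ and by $v$, we find
\begin{align}
W'&=a\|v_t\|^2-\lambda e^{-2t}\|v\|^2,\label{eq:W}\\
H''+aH'&=2W+2\|v_t\|^2-\frac{p-1}{p+1}\int_\Sp|v|^{p+1}.\label{eq:H}
\end{align}
Similarly,
\begin{equation}\label{eq:Jpos}
J(\omega)=\frac{p-1}{2(p+1)}\int_\Sp|\omega|^{p+1}>0\qquad\text{for }\omega\in\E .
\end{equation}

We need three lemmas. The first is a one-sided form of the blow-up argument of \cite{GS2,PQS}. It uses the Liouville theorems of Gidas and Spruck \cite{GS1,GS2}, see also \cite[Theorems 8.1 and 8.2]{QS}: if $p>1$ and $(d-2)p<d+2$, then $-\Delta U=U^p$ has no nontrivial bounded nonnegative solution in $\R^d$, and none in a half-space with zero boundary values.

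\begin{lemma}\label{le:blow}
Let $\Omega\subset\R^d$ be open, and let $u_n\in\mathcal C^2(\Omega)$ solve $-\Delta u_n+\lambda_nu_n=f(u_n)+g_n$, with $\lambda_n$ and $\|g_n\|_\infty$ bounded. Assume that either
\begin{itemize}
\item[(a)] the functions $(u_n^-)^{d/m}$ are equi-integrable, or
\item[(b)] $x_du_n(x)\ge0$ in $\Omega$.
\end{itemize}
Then $(u_n)$ is uniformly bounded on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Otherwise there is a closed ball $\{|x-x_0|\le\rho\}\subset\Omega$ on which, along a subsequence, the maximum of $(\rho-|x-x_0|)^m|u_n(x)|$ tends to infinity. Let $x_n$ be a maximum point, $\rho_n:=\rho-|x_n-x_0|$ and $\eps_n:=|u_n(x_n)|^{-1/m}$. Then $\rho_n/\eps_n\to\infty$. The functions $U_n(y):=\eps_n^mu_n(x_n+\eps_ny)$ satisfy $|U_n(0)|=1$, and $|U_n|\le2^m$ for $|y|\le\rho_n/(2\eps_n)$. A subsequence converges in $\mathcal C^1_{\rm loc}$ to a bounded solution of $-\Delta U=f(U)$ in $\R^d$ with $|U(0)|=1$.

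In case (a), the integral of $(U_n^-)^{d/m}$ over $B_R$ equals that of $(u_n^-)^{d/m}$ over a ball of radius $R\eps_n$, so $U\ge0$. In case (b), either $U$ has one sign, or $(y_d-c)U\ge0$ for some $c\in\R$. Each possibility contradicts one of the Liouville theorems.
\end{proof}

The second lemma shows that an upper bound for $W$ at one time controls the solution at all earlier times. The joint use of \eqref{eq:W} and \eqref{eq:H} is modelled on the work of Giga and Kohn \cite{GK} on parabolic blow-up.

\begin{lemma}\label{le:energy}
Let $t_0\ge0$ satisfy $\lambda e^{-2t_0}\le a$, and let $T\ge t_0+2$. Let $v\in\mathcal C^2([t_0,T]\times\Sp)$ solve \eqref{eq:cyl}, with $\|v(t_0)\|+|W(t_0)|\le M$. Then
\begin{equation}\label{eq:Wlow}
W(T)\ge-M-aM^2 .
\end{equation}
If moreover $W(T)\le b$, then
\begin{gather}
\int_{t_0}^T\|v_t\|^2\,dt+\max_{[t_0,T]}|W|+\|v\|_{\mathcal C^{2,1/2}([t_0+1,T-1]\times\Sp)}\le C,\label{eq:unif}\\
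W(s)\le W(t)+Ce^{-s}\qquad\text{for }t_0\le s\le t\le T,\label{eq:almost}
\end{gather}
where $C$ depends on $t_0$, $M$ and $b$, but not on $T$ or $v$.
\end{lemma}

\begin{proof}
Let $D:=\int_{t_0}^T\|v_t\|^2dt$. Then $\|v(t)\|^2\le2M^2+2(t-t_0)D$, and therefore
\[
\lambda\int_{t_0}^Te^{-2t}\|v\|^2\,dt\le\lambda e^{-2t_0}\Big(M^2+\frac D2\Big)\le aM^2+\frac a2D .
\]
By \eqref{eq:W}, $W(T)\ge-M-aM^2+\frac a2D$. This proves \eqref{eq:Wlow}, and it bounds $D$ when $W(T)\le b$. In that case $\lambda\int_s^Te^{-2t}\|v\|^2dt\le Ce^{-s}$, so \eqref{eq:W} gives \eqref{eq:almost} and the bound on $|W|$.

Fix $\zeta\in\mathcal C_0^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. For $\tau\in[t_0+1,T-1]$, let $\chi(t):=\zeta(t-\tau)^{2(p+1)/(p-1)}$, so that $|\chi''-a\chi'|\le C\chi^{2/(p+1)}$. We multiply \eqref{eq:H} by $\chi$, integrate by parts and use H\"older's inequality, to get
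\[
\iint|v|^{p+1}\chi\le C+C\Big(\iint|v|^{p+1}\chi\Big)^{\frac2{p+1}} .
\]
Hence the function $e^{-m\tau}u(e^{-\tau}x)$ is bounded in $L^{p+1}(\{e^{-1/2}<|x|<e^{1/2}\})$, uniformly in $v$, $T$ and $\tau$. It solves \eqref{eq:main} with $\lambda e^{-2\tau}$ in place of $\lambda$. Since $p+1>d/m$, Lemma \ref{le:blow}(a) bounds it uniformly near $\Sp$. Schauder estimates complete the proof.
\end{proof}

The third lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{le:small}
A local solution with $|x|^mu(x)\to0$ as $x\to0$ is of type \textup{(G)} or \textup{(M)}. If $p=p_*$ and $u$ is of type \textup{(M)}, then $u(r\,\cdot)/\Phi(r)$ approaches the set $\{\theta\mapsto c_*\,e\cdot\theta:\ e\in\Sp\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:class}]
The four behaviors give different orders of growth for $\max_{\A_r}|u|$, so they exclude each other. Suppose that (E) fails. After replacing $u$ by $-u$ if necessary, there are $r_n\to0$ such that the functions $r_n^mu^-(r_nx)$ are uniformly bounded on $\A_1$. By Lemma \ref{le:blow}(a) and interior estimates, $r_n^mu(r_nx)$ is bounded in $\mathcal C^1$ near $|x|=\frac32$. Thus $W(T_n)$ is bounded, where $T_n:=-\ln(3r_n/2)\to\infty$.

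We apply Lemma \ref{le:energy} on $[t_0,T_n]$, with $t_0$ large and fixed. It follows that $v$ is bounded in $\mathcal C^{2,1/2}([t_0+1,\infty)\times\Sp)$ and that $\int_{t_0}^\infty\|v_t\|^2dt<\infty$. By \eqref{eq:W}, $W$ has a finite limit $W_\infty$. If $t_n\to\infty$, a subsequence of $v(t_n+\cdot)$ converges in $\mathcal C^2_{\rm loc}$ to a function independent of $t$. The limit is therefore some $\omega\in\E\cup\{0\}$ with $J(\omega)=W_\infty$.

If $W_\infty\ne0$, the compact set of all such limits lies in $\E$, and (S) holds. If $W_\infty=0$, then $v(t)\to0$ uniformly by \eqref{eq:Jpos}, and Lemma \ref{le:small} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
\emph{Step 1: the constant.} Let $p>p_*$. The set $\E$ is nonempty by Lemma \ref{le:levels} below, so $c_*<\infty$. Let $(\omega_n)$ be a minimizing sequence for $c_*$. By Lemma \ref{le:blow}(a), applied to $|x|^{-m}\omega_n$ on an annulus, it is bounded. Hence a subsequence converges in $\mathcal C^2(\Sp)$ to a solution $\omega$ of \eqref{eq:sphere}. If $\omega=0$, then $\omega_n/\|\omega_n\|_\infty$ accumulates at an eigenfunction of $-\Delta_\Sp$ with eigenvalue $\ell\in(0,d-1)$, which is impossible. So $\omega\in\E$, the infimum is attained, and $c_*>0$.

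\smallskip
\emph{Step 2: the criterion.} In case (G) we have $\Lambda(u)=0$, and in case (E) we have $\Lambda(u)=\infty$. In cases (M) and (S), the limiting profiles form a compact set of functions which change sign. Comparing the rates with $\Phi$, we find $c>0$ such that
\begin{equation}\label{eq:lower}
\|u^-(r\,\cdot)\|\ge c\,\Phi(r)\qquad\text{for all small }r .
\end{equation}
In particular $\Lambda(u)>0$, which settles the case $p<p_*$. If $p=p_*$, then $\Lambda(u)=c_*$ in case (M), by Lemma \ref{le:small}, and $\Lambda(u)=\infty$ in case (S). If $p>p_*$, then (M) cannot occur because $\kappa<1$, and $\Lambda(u)\ge c_*$ in case (S). So \eqref{eq:optimal} is equivalent to (G). Since (G) implies \eqref{eq:green-bound}, which in turn implies \eqref{eq:optimal}, the equivalence of (i) and (ii) follows from Proposition \ref{pr:BNS}.

\smallskip
\emph{Step 3: cases \textup{(a)} and \textup{(b)}.} If $u$ is radial, then $W(t)\le0$ as soon as $\lambda e^{-2t}\le\ell$, so Lemma \ref{le:energy} excludes (E). Cases (M) and (S) are excluded because their profiles are not constant.

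In case (b) we have $2m\ge d$. With $\Omega:=\{\frac12<|x|<4\}$,
\[
\int_\Omega\big(r^mu^-(rx)\big)^2dx=r^{2m-d}\int_{r\Omega}(u^-)^2dx\to0\qquad\text{as }r\to0 .
\]
Since $d/m\le2$, Lemma \ref{le:blow}(a) excludes (E). Moreover, $\int_0^{1/2}\Phi(r)^2r^{d-1}dr=\infty$ for $d=2,3$ and $p\le1+\frac4d$. Hence \eqref{eq:lower} excludes (M) and (S).
\end{proof}

\subsection{Symmetric profiles}
We call a function \emph{symmetric} if it is odd in $x_d$ and invariant under the orthogonal transformations of $(x_1,\dots,x_{d-1})$. Let $\Es$ be the set of symmetric elements of $\E$. As a function of the angle $\varphi$ from the pole $e_d$, an element of $\Es$ solves
\begin{equation}\label{eq:ode}
w''+(d-2)\cot\varphi\;w'+\ell w+f(w)=0,\qquad w(0)=A,\quad w'(0)=0,
\end{equation}
and vanishes at $\frac\pi2$. For each $A\in\R$, problem \eqref{eq:ode} has a unique solution, which is of class $\mathcal C^1$ in $A$. It exists on all of $[0,\frac\pi2]$, because $\frac12w'^2+\frac\ell2w^2+\frac{|w|^{p+1}}{p+1}$ does not increase there. By uniqueness,
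\begin{equation}\label{eq:pole}
\omega(e_d)\ne0\qquad\text{for every }\omega\in\Es,
\end{equation}
and the zeros of $\omega$ in $(0,\frac\pi2]$ are simple and finite in number.

The next lemma is the reason why the count in the proof of Theorem \ref{th:ess} closes. For $k=1$ it is contained in \cite{BPV}.

\begin{lemma}\label{le:unique}
For each $k\ge1$ there is at most one pair $\pm\omega\in\Es$ with exactly $k$ zeros in $(0,\frac\pi2]$.
\end{lemma}

\begin{proof}
Let $w$ be such a solution, with $A>0$, and let $u_0:=|x|^{-m}w$. We write $\partial_{x_d}u_0=|x|^{-m-1}\psi(\varphi)$ and $z:=\partial_Aw$. The functions $w$, $z$, $\psi$ solve equations of the form $y''+(d-2)\cot\varphi\,y'+Qy=0$, with $y(0)\ne0$ and $y'(0)=0$. The respective potentials $Q$ are
\[
\ell+|w|^{p-1},\qquad \ell+p|w|^{p-1},\qquad (m+1)(\kappa+1)+p|w|^{p-1}.
\]
The last one is obtained by differentiating $-\Delta u_0=f(u_0)$ with respect to $x_d$. The three potentials are listed in increasing order, strictly so where $w\neq0$.

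We claim that $\psi$ has at most $k$ zeros in $(0,\frac\pi2)$. Through $s=\cot\varphi$, these zeros correspond to the critical points of $U(s):=u_0(e_1+se_d)$ in $(0,\infty)$. Since $u_0=|x'|^{-m}U(x_d/|x'|)$, where $x'=(x_1,\dots,x_{d-1})$, the equation for $u_0$ becomes
\[
(1+s^2)U''+(a+2)sU'+m(\kappa+1)U+f(U)=0 .
\]
At a critical point we have $U\ne0$, and hence $UU''<0$. So each of the $k$ nodal intervals of $U$ in $(0,\infty)$ contains at most one critical point. This proves the claim.

We now apply Sturm's comparison theorem, noting that all Wronskians vanish at $\varphi=0$. By comparison with $w$, the function $z$ vanishes in each of the $k$ open nodal intervals of $w$. If $z$ had $k+1$ zeros in $(0,\frac\pi2]$, then $\psi$ would have $k+1$ zeros in $(0,\frac\pi2)$. Hence $z$ has exactly $k$ zeros, all of them interior, and $(-1)^kz(\frac\pi2)>0$. Also $(-1)^kw'(\frac\pi2)>0$.

For general $A>0$, write $(w,w')=\varrho(\sin\vartheta,\cos\vartheta)$ with $\varrho>0$ and $\vartheta(0)=\frac\pi2$, and set $\Theta(A):=\vartheta(\frac\pi2)$. The solutions under consideration are those with $\Theta(A)=k\pi$. At each such $A$ we have $\Theta'(A)=z(\frac\pi2)/w'(\frac\pi2)>0$. Hence there is at most one.
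\end{proof}

\begin{lemma}\label{le:levels}
The values of $J$ on $\Es$ form a sequence $0<\gamma_1<\gamma_2<\cdots$ which tends to infinity. Set $b_j:=\frac12(\gamma_j+\gamma_{j+1})$. For each $N\ge1$ there is an $N$-dimensional space $V_N$ of smooth symmetric functions on $\Sp$ with $\sup_{V_N}J<b_N$.
\end{lemma}

\begin{proof}
On the symmetric subspace of $H^1(\Sp)$, the functional $J$ is even and, $p+1$ being subcritical, satisfies the Palais--Smale condition. It tends to $-\infty$ on finite-dimensional subspaces. It has a positive lower bound on a small sphere in a subspace of finite codimension. By the symmetric mountain pass theorem \cite[Theorem 9.12]{Rab} and symmetric criticality, $J$ is unbounded on $\Es$.

By \eqref{eq:Jpos} and Lemma \ref{le:blow}(a), each set $\{\omega\in\Es:J(\omega)\le c\}$ is bounded in $L^\infty$. By Sturm's theorem, its elements have a bounded number of zeros. So the set is finite by Lemma \ref{le:unique}, and the first assertion follows.

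There are at least $N$ pairs $\pm\omega\in\Es$ with $J(\omega)\le\gamma_N$. By Lemma \ref{le:unique}, one of them has $k\ge N$ nodal intervals in $(0,\frac\pi2)$. Let $\phi_1,\dots,\phi_k$ be the restrictions of this $\omega$ to its nodal intervals, extended by zero and by symmetry. Testing \eqref{eq:sphere} with each $\phi_i$, we get
\[
J\Big(\sum_is_i\phi_i\Big)=\sum_i\Big(\frac{s_i^2}2-\frac{|s_i|^{p+1}}{p+1}\Big)\int_\Sp|\phi_i|^{p+1}\le J(\omega)\le\gamma_N\qquad\text{for all }s\in\R^k .
\]
Now approximate $\phi_1,\dots,\phi_N$ in $H^1(\Sp)$ by smooth symmetric functions $\tilde\phi_i$. Then $J(\sum_{i\le N} s_i\tilde\phi_i)$ converges locally uniformly in $s$, and it is at most $C|s|^2-c|s|^{p+1}$ with fixed $C,c>0$. Thus the span of a sufficiently close approximation has the required property.
\end{proof}

\subsection{Optimality}
Set $\mu:=\sqrt{\lambda/2}$. Suppose that $u$ solves \eqref{eq:main} for $\rho\le|x|<R$, where $R\le\infty$, and tends to zero as $|x|\to R$. Suppose also that $|u|\le\delta\le\delta_0$ in this region. Then $\lambda-|u|^{p-1}\ge\mu^2$, and the maximum principle gives
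\begin{equation}\label{eq:decay}
|u(x)|\le\delta e^{-\mu(|x|-\rho)}\qquad\text{for }\rho\le|x|<R .
\end{equation}
We also use the following fact from \cite{EL}:
\begin{equation}\label{eq:EL}
\begin{gathered}
\text{if a symmetric, exponentially decaying solution }u\in\mathcal C^2(\R^d)\\
\text{satisfies }x_du\ge0,\text{ then }u=0.
\end{gathered}
\end{equation}
Indeed, multiplying the equation by $\partial_{x_d}u$ and integrating over $\{x_d>0\}$ gives $\int_{\{x_d=0\}}|\partial_{x_d}u|^2=0$, and Hopf's lemma applies.

\begin{proof}[Proof of Theorem \ref{th:opt}]
\emph{Step 1: an approximate problem.} Let $X$ be the Banach space of symmetric continuous functions on $\R^d$ with finite norm $\|u\|_X:=\sup e^{\mu|x|}|u(x)|$, and let $\mathcal N(u):=\sup_{|x|\ge1}|u|$. Given $\eps\in(0,1)$, choose a symmetric $g\in\mathcal C_0^\infty(B_\eps)$ with $x_dg\ge0$ and $g\not\equiv0$. For $\tau\ge0$ set
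\[
\mathcal T(\tau,u):=\G*\big(\operatorname{sgn}(x_d)|u|^p+\tau g\big).
\]
This map is continuous and compact with values in $X$. Indeed, it gains one derivative and yields the decay $e^{-\mu'|x|}$ for any $\mu'<\min\{p\mu,\sqrt\lambda\}$. By the maximum principle in a half-space, a fixed point satisfies $x_du\ge0$. It is therefore a classical solution of $-\Delta u+\lambda u=f(u)+\tau g$ in $\R^d$.

Take $0\le\zeta\in\mathcal C_0^\infty(\{x_d>0\})$ with $g\zeta\not\equiv0$, and let $\chi:=\zeta^{2p/(p-1)}$. Then $|(-\Delta+\lambda)\chi|\le C\chi^{1/p}$. For a fixed point, Young's inequality gives
\[
\int u^p\chi+\tau\int g\chi=\int u\,(-\Delta+\lambda)\chi\le\int u^p\chi+C .
\]
So there are no fixed points for $\tau\ge\bar\tau$, with $\bar\tau$ large. By Lemma \ref{le:blow}(b) and \eqref{eq:decay}, there is $M$ such that all fixed points with $\mathcal N(u)\le\delta$ satisfy $\|u\|_X<M$.

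Consider the Leray--Schauder degree of $I-\mathcal T(\tau,\cdot)$ on $\{\mathcal N<\delta,\ \|u\|_X<M\}$. At $\tau=\bar\tau$ it is $0$. At $\tau=0$ it is $1$, because $0$ is the only fixed point by \eqref{eq:EL}, and $\|\mathcal T(0,u)\|_X\le C\|u\|_X^p$. Hence for some $\tau$ there is a fixed point on the boundary of this set, and it must satisfy $\mathcal N(u)=\delta$. By \eqref{eq:decay}, this supremum is attained on $|x|=1$.

\smallskip
\emph{Step 2: the limit and its singularity.} Let $\eps\to0$. By Lemma \ref{le:blow}(b), a subsequence of these fixed points converges in $\mathcal C^2_{\rm loc}(\R^d\setminus\{0\})$ to a symmetric solution $u=u_\delta$. It satisfies \eqref{eq:decay} with $\rho=1$, and $\mathcal N(u)=\delta$. By the strong maximum principle, $u>0$ for $x_d>0$.

Lemma \ref{le:blow}(b), applied to $r^mu(rx)$, excludes (E). In case (G), oddness gives $q=0$, and this contradicts \eqref{eq:EL}. So $u$ is of type (M) or (S). Every limiting profile $Y$ is symmetric and nonzero, with $\theta_dY\ge0$, so that $\int_\Sp\theta_dY>0$. In case (M) this forces $k=1$, hence $p\le p_*$. In case (S), testing \eqref{eq:sphere} with $\theta_d$ gives
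\[
(d-1-\ell)\int_\Sp\theta_dY=\int_\Sp\theta_df(Y)>0,
\]
hence $p>p_*$. We examine the three ranges of $p$ in turn.

If $p<p_*$, then $r^{d-1}u(r\theta)\to c_\delta\theta_d$ with $c_\delta>0$. The function $\bar u(r):=\|\theta_d\|^{-2}\int_\Sp\theta_d\,u(r\theta)$ is a supersolution for the operator
\[
-\partial_r^2-\frac{d-1}r\partial_r+\frac{d-1}{r^2}+\lambda .
\]
This operator annihilates $P:=-|\Sp|\,\partial_r\G>0$, and $r^{d-1}P(r)\to1$ as $r\to0$. For $c<c_\delta$, the function $\bar u-cP$ is positive near $0$ and vanishes at infinity, so it is nonnegative. Thus $c_\delta P(1)\le\bar u(1)\le C\delta$.

If $p=p_*$, Lemma \ref{le:small} gives $c_\delta=c_*$.

If $p>p_*$, every limiting profile is an element of $\Es$ which is positive for $\theta_d>0$. By Lemma \ref{le:unique} there is only one, which we call $\omega_1$. So $c_\delta=\max\omega_1$. When $d=2$, a solution of $\omega''+\ell\omega+f(\omega)=0$ with maximum $A>0$ has minimum $-A$ and least period
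\begin{equation}\label{eq:period}
\Pi(A)=4\int_0^1\Big(\ell(1-s^2)+\frac{2A^{p-1}}{p+1}(1-s^{p+1})\Big)^{-1/2}ds ,
\end{equation}
which is strictly decreasing in $A$. The elements of $\E$ have $\Pi(A)\le2\pi$, with equality for $\omega_1$. Hence $c_\delta=c_*$, and $c_*$ is the root of $\Pi(c_*)=2\pi$. This proves (i).

\smallskip
\emph{Step 3: proof of \textup{(ii)}.} For $v=\omega+z$, equation \eqref{eq:cyl} reads $\mathcal Lz=Q(t,z)$, where
\begin{align*}
\mathcal L&:=\partial_t^2+a\partial_t+\Delta_\Sp+\ell+f'(\omega),\\
Q(t,z)&:=\lambda e^{-2t}(\omega+z)-\big(f(\omega+z)-f(\omega)-f'(\omega)z\big).
\end{align*}
Let $\nu_i\to\infty$ be the eigenvalues of $-\Delta_\Sp-\ell-f'(\omega)$. Choose $\sigma\in(0,2)$ such that no root of $y^2+ay=\nu_i$, for any $i$, has real part $-\sigma$. Then $\partial_t^2+a\partial_t-\nu_i$ has a fundamental solution bounded by $Ce^{-\sigma t-\eta|t|}$, with $C,\eta>0$ independent of $i$.

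Let $Z$ be the space $e^{-\sigma t}L^\infty(\R\times\Sp)$. Expanding in eigenfunctions, we solve $\mathcal Lz=g$ for $g\in Z$, linearly in $g$ and with $\|z(t)\|\le Ce^{-\sigma t}\|g\|_Z$. By interior estimates, this defines a bounded right inverse $\mathcal L^{-1}$ on $Z$. Since $\sigma<2$ and $f'$ is continuous, the map $z\mapsto\mathcal L^{-1}(\mathbf 1_{\{t>T\}}Q(t,z))$ is a contraction of the closed unit ball of $Z$ for $T$ large. Its fixed point gives the required local solution. The last assertion follows because the infimum defining $c_*$ is attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:opt}]
The solution $u_\delta$ is not of type (G), so it is not a point-interaction solution.

(i) On $\A_r$, with $r$ small, we have $\Psi(|x|)/\Phi(|x|)\le C\Psi(r)/\Phi(r)$. So if the lower limit is zero, the bound $u\ge-c\Psi$ gives $\Lambda(u)=0$, and Theorem \ref{th:equiv} applies. If the lower limit is positive, then $u_\delta\ge-c\Psi$ near the origin for some $c$.

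(ii) For $p\le1+\frac4d$ we use case (b) of Theorem \ref{th:equiv}. For $p>1+\frac4d$ we have $2m<d$, and so $u_\delta\in L^2(\R^d)$.
\end{proof}

\subsection{Existence of essential singularities}
We regard \eqref{eq:cyl} as a gradient-like evolution in $t$, in the spirit of \cite{FSV}. We solve Dirichlet problems on annuli, with inner boundary data in $V_N$ and with $N-1$ prescribed zeros. All but a fixed number of these zeros force the energy to cross one of the levels $\gamma_j$. Since only $N$ levels are available, this gives bounds independent of $N$.

We use the Borsuk--Ulam theorem in the following form \cite[\S8]{Deim}. Let $\mathcal O$ be a bounded open neighborhood of $0$ in a Banach space, with $\mathcal O=-\mathcal O$. Then an odd compact perturbation of the identity which maps $\overline{\mathcal O}$ into a proper closed subspace has a zero on $\partial\mathcal O$.

Fix $t_0\ge0$ with $\lambda e^{-2t_0}\le a$, and set $r_0:=e^{-t_0-2}$ and $R_0:=e^{-t_0+1}$. For $T\ge t_0+3$, we say that $u$ is \emph{admissible up to time $T$} if it is a symmetric $\mathcal C^2$ solution of \eqref{eq:main} on $\{e^{-T}\le|x|\le R_0\}$, and $|u|\le\delta_0$ for $r_0\le|x|\le R_0$. By interior estimates, $v$ and its first derivatives at $t=t_0$ are then bounded by a fixed constant. So Lemma \ref{le:energy} applies to all admissible solutions with one and the same $M$.

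\begin{lemma}\label{le:descent}
For each $j\ge2$ there is $L_j\ge t_0+3$ with the following property. Let $u$ be admissible up to time $T$, and let $s$, $\tau-s$ and $T-\tau$ all be at least $L_j$. If $W(T)\le b_j$ and $v(\tau,e_d)=0$, then $W(s)\le b_{j-1}$.
\end{lemma}

\begin{proof}
Otherwise there are admissible solutions $u_n$, and times with $s_n$, $\tau_n-s_n$ and $T_n-\tau_n$ tending to infinity, such that
\[
W_n(T_n)\le b_j,\qquad W_n(s_n)>b_{j-1},\qquad v_n(\tau_n,e_d)=0 .
\]
By \eqref{eq:unif}, a subsequence of $v_n(\tau_n+\cdot)$ converges in $\mathcal C^2_{\rm loc}(\R\times\Sp)$ to a symmetric solution $\bar v$ of \eqref{eq:cyl} with $\lambda=0$. This solution is bounded in $\mathcal C^{2,1/2}$, and $\int_\R\|\bar v_t\|^2dt<\infty$. Its energy $\overline W$ satisfies $\overline W{}'=a\|\bar v_t\|^2$, and it takes values in $[b_{j-1},b_j]$ by \eqref{eq:almost}.

As in the proof of Theorem \ref{th:class}, the limits of $\overline W$ at $\pm\infty$ are values of $J$ on $\Es\cup\{0\}$. The only such value in $[b_{j-1},b_j]$ is $\gamma_j$. Hence $\overline W\equiv\gamma_j$, so $\bar v$ is independent of $t$ and belongs to $\Es$. But $\bar v(0,e_d)=0$, which contradicts \eqref{eq:pole}.
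\end{proof}

\begin{lemma}\label{le:net}
There is a finite set $F\subset\partial B_{r_0}$ such that no symmetric decaying solution $u$ of type \textup{(G)} or \textup{(M)} with $\max_{|x|\ge r_0}|u|=\delta_0$ vanishes identically on $F$.
\end{lemma}

\begin{proof}
Such a solution is admissible up to any time, and $W(T)\to0$ as $T\to\infty$. By \eqref{eq:unif} with $b=1$, the restrictions of all these solutions to $\partial B_{r_0}$ have a common Lipschitz constant. By \eqref{eq:decay}, each restriction has supremum norm $\delta_0$. So any sufficiently fine finite net in $\partial B_{r_0}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ess}]
\emph{Step 1: choice of the times.} Let $n$ be the cardinality of $F$. Let $C_j$ be the constant in \eqref{eq:unif} for admissible solutions and $b=b_j$. We choose inductively times $s_j$, $j\ge n+1$, so large that
\begin{gather}
s_j\ge L_{j+1},\qquad s_{j+1}-s_j\ge2L_{j+1},\label{eq:times}\\
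J(\phi)+\frac\lambda2e^{-2s_j}\|\phi\|^2\le b_j\quad\text{for all }\phi\in V_j,\label{eq:cap}\\
h(e^{-t})\ge C_{j+1}\quad\text{for }t\ge s_j-1 .\label{eq:slow}
\end{gather}
Condition \eqref{eq:cap} can be met because $\sup_{V_j}J<b_j$ and $J(\phi)\le C\|\phi\|^2-c\|\phi\|^{p+1}$ on $V_j$. For $j\ge n+2$ we set $\tau_j:=\frac12(s_{j-1}+s_j)$.

\smallskip
\emph{Step 2: Dirichlet problems.} Fix $N\ge n+2$. Let $T:=s_N$ and $\Omega:=\{e^{-T}<|x|<NR_0\}$. Let $X$ now be the space of symmetric functions in $\mathcal C(\overline\Omega)$, and let $\mathcal N(u)$ be the maximum of $|u|$ on $\overline\Omega\setminus B_{r_0}$. For $(\phi,u)\in V_N\times X$, let $\mathcal T(\phi,u)\in X$ be the solution $w$ of
\[
(-\Delta+\lambda)w=f(u)\ \text{ in }\Omega,\qquad w(e^{-T}\theta)=e^{mT}\phi(\theta),\qquad w=0\ \text{ on }\partial B_{NR_0}.
\]
The map $\mathcal T$ is odd, continuous and compact. If $u=\mathcal T(\phi,u)$ and $\mathcal N(u)\le\delta_0$, then $u\in\mathcal C^2(\overline\Omega)$ is admissible up to time $T$, and $v(T)=\phi$. By \eqref{eq:Wlow} and \eqref{eq:cap},
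\begin{equation}\label{eq:WT}
-M-aM^2\le W(T)=J(\phi)+\frac\lambda2e^{-2T}\|\phi\|^2-\frac12\|v_t(T)\|^2\le b_N .
\end{equation}

We claim that all such pairs satisfy $\|\phi\|+\|u\|_\infty<M_N$ for some constant $M_N$. Indeed, the first inequality in \eqref{eq:WT} bounds $\|\phi\|$ and $\|v_t(T)\|$. Hence $H'+aH$ is bounded at $t=T$, as well as at $t=t_0$. Integrating \eqref{eq:H} over $[t_0,T]$ and using \eqref{eq:unif}, we bound $u$ in $L^{p+1}(\Omega)$. Since $p+1>d(p-1)/2$, the usual $W^{2,q}$ bootstrap for the Dirichlet problem bounds $u$ in $L^\infty(\Omega)$. This proves the claim.

Let $g(u)\in\R^{N-1}$ be the list of the values of $u$ at the $n$ points of $F$ and at the $N-n-1$ points $e^{-\tau_j}e_d$, $n+2\le j\le N$. We identify $\R^{N-1}$ with a hyperplane of $V_N$. Then
\[
(\phi,u)\mapsto\big(g(u),\,u-\mathcal T(\phi,u)\big)
\]
is an odd compact perturbation of the identity of $V_N\times X$, with range in a proper closed subspace. It therefore has a zero $(\phi_N,u_N)$ on the boundary of
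\[
\{(\phi,u):\ \mathcal N(u)<\delta_0,\ \|\phi\|+\|u\|_\infty<M_N\}.
\]
By the claim, $\mathcal N(u_N)=\delta_0$. By \eqref{eq:decay}, this maximum is attained on $\partial B_{r_0}$.

\smallskip
\emph{Step 3: passage to the limit.} By \eqref{eq:WT}, the energy of $u_N$ satisfies $W_N(s_N)\le b_N$. In view of \eqref{eq:times}, we can apply Lemma \ref{le:descent} with $(s,\tau,T)=(s_{j-1},\tau_j,s_j)$, successively for $j=N,N-1,\dots,n+2$. We obtain
\[
W_N(s_j)\le b_j\qquad\text{for }n+1\le j\le N .
\]
So $v_N$ is bounded by $C_j$ in $\mathcal C^{2,1/2}([t_0+1,s_j-1]\times\Sp)$, for all $N\ge j$. Outside $B_{r_0}$ we have \eqref{eq:decay}. Hence a subsequence of $(u_N)$ converges in $\mathcal C^2_{\rm loc}(\R^d\setminus\{0\})$ to a symmetric, exponentially decaying solution $u$, with
\[
\max_{|x|\ge r_0}|u|=\delta_0,\qquad u=0\ \text{ on }F,\qquad v(\tau_j,e_d)=0\ \text{ for all }j\ge n+2 .
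\]
By Lemma \ref{le:net}, $u$ is not of type (G) or (M). If it were of type (S), then $v(\tau_j)$ would accumulate at an element of $\Es$ vanishing at $e_d$, against \eqref{eq:pole}. By Theorem \ref{th:class}, $u$ is of type (E). Finally, \eqref{eq:slow} gives $|v(t,\theta)|\le C_{j+1}\le h(e^{-t})$ for $s_j-1\le t\le s_{j+1}-1$ and every $j\ge n+1$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The constant for decaying solutions}
Let $d\ge3$ and $p>p_*$. In the setting of point interactions, this means $d=3$ and $2<p<3$. Here the rate $\Phi$ is optimal for decaying solutions, and the constant $c_*$ is optimal for local solutions. We have not proved that $c_*$ remains optimal among decaying solutions. Our results place the best constant for that class in $[c_*,\max\omega_1]$, where $\omega_1$ is the profile found in the proof of Theorem \ref{th:opt}. It would be enough to show that $\omega_1$ minimizes $\max\omega^-$ over $\E$, as it does in the plane.

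\subsection{Growth of essential singularities}
The solutions of Theorem \ref{th:ess} exceed the rate $|x|^{-m}$ by an arbitrarily slow factor. We do not know whether arbitrarily fast growth is possible.

\subsection{The absorption case}
The equivalence in \cite{BNS} also covers the nonlinearity $-|u|^{p-1}u$, under a two-sided Green bound. We have not treated this sign. For it, \eqref{eq:scale} is the Keller--Osserman estimate, and the singularities outside the Green class are described by the classical theory \cite{Veron81,CMV,Veron-book}.

\appendix

\section{Proof of Lemma \ref{le:small}}\label{app}
The argument combines a spectral decomposition, as in \cite{CMV}, with a comparison of stable, neutral and unstable modes of the kind used in \cite{FK,MZ}.

\smallskip
\emph{Step 1: a first order system.} By assumption and interior estimates, $v$ and its first derivatives tend to zero uniformly as $t\to\infty$. Set $\mathcal R:=\lambda e^{-2t}v-f(v)$. Then $|\mathcal R|\le\eta(t)|v|$, with $\eta(t)\to0$.

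Let $K$ be the self-adjoint operator on $L^2(\Sp)$ which equals $k$ on $\HH_k$, so that $-\Delta_\Sp=K(K+d-2)$. Equation \eqref{eq:cyl} factors as
\begin{equation}\label{eq:system}
v_t+(K+m)v=y,\qquad y_t=(K-\kappa)y+\mathcal R .
\end{equation}
Let $P_+$, $P_0$, $P_-$ be the projections onto the degrees $k>\kappa$, $k=\kappa$, $k<\kappa$, with $P_0=0$ if $\kappa\notin\Z$. The operator $B:=(2K+d-2)^{-1}(P_0+P_+)$ is bounded, because $\kappa>0$. We set $\xi:=BP_0y=a^{-1}P_0y$ and $z:=v-By$. Then
\[
v=\xi+BP_+y+z,\qquad a\xi_t=P_0\mathcal R,\qquad z_t=-(K+m)z+P_-y-B\mathcal R .
\]
Let $2\beta$ be the minimum of $m$ and of the numbers $|k-\kappa|$ with $k\in\Z$, $k\neq\kappa$. Define
\[
X_+:=\|P_+y\|,\quad X_0:=\|\xi\|,\quad X_-:=\|P_-y\|+\beta\|z\|,\quad X:=X_++X_0+X_- .
\]
These functions are locally Lipschitz and tend to zero. Moreover $\|v-\xi\|\le C(X_++X_-)$ and, almost everywhere,
\[
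X_+'\ge\beta X_+-C\eta X,\qquad |X_0'|\le C\eta X,\qquad X_-'\le-\beta X_-+C\eta X .
\]

Fix $\eps\in(0,1)$. For large $t$, the function $X_+-\eps(X_0+X_-)$ is nondecreasing wherever it is positive, since there $X\le(1+\eps^{-1})X_+$. As it tends to zero, it is eventually nonpositive. Thus $X_+=o(X_0+X_-)$.

If $X_-\ge X_0$ for all large $t$, then eventually $X_-'\le-\frac\beta2X_-$. In this case $v$ decays exponentially in $L^2(\Sp)$, and hence uniformly by interior estimates. We treat it in Step 3.

Otherwise $X_-<X_0$ at arbitrarily large times. As long as $\varrho:=X_-/X_0\le1$, we have $|X_0'|\le C\eta X_0$ and $\varrho'\le-\beta\varrho+C\eta$. Hence, from some time on, $X_0>0$ and $\varrho<1$, and moreover $\varrho\to0$. In this case $\kappa$ is an integer, and
\begin{equation}\label{eq:neutral}
\|v-\xi\|=o(\|\xi\|),\qquad\|\xi_t\|=o(\|\xi\|).
\end{equation}

\smallskip
\emph{Step 2: the neutral case.} Assume \eqref{eq:neutral}. Then $\|\xi(t+s)\|/\|\xi(t)\|\to1$ uniformly for $|s|\le1$, and $e^{-2t}=o(\|\xi\|^{p-1})$. We view \eqref{eq:cyl} as a linear equation with a bounded potential. Interior estimates then give $\|v(t)\|_{\mathcal C^1(\Sp)}\le C\|\xi(t)\|$. So $(v-\xi)/\|\xi\|$ is bounded in $\mathcal C^1(\Sp)$, and by \eqref{eq:neutral} it tends to zero uniformly. Therefore $a\xi_t=-P_0f(\xi)+o(\|\xi\|^p)$, and
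\[
\frac d{dt}\|\xi\|^{1-p}=\frac{p-1}a\,\frac{\int_\Sp|\xi|^{p+1}}{\|\xi\|^{p+1}}+o(1).
\]
On the finite-dimensional space $\HH_\kappa$, the quotient lies between two positive constants. Hence so does $t^{m/2}\|\xi\|$ for large $t$, which gives (M) with $k=\kappa$.

If $\kappa=1$, then $a=d$ and $\xi=\rho(t)\,e(t)\cdot\theta$, with $\rho>0$ and $e(t)\in\Sp$. The quotient is now constant. Since $\|\theta_1\|^2=|\Sp|/d$, we obtain
\[
\lim_{t\to\infty}\frac{\rho(t)^{1-p}}t=\frac{p-1}{d}\,\frac{\int_\Sp|\theta_1|^{p+1}}{\|\theta_1\|^2}=\frac{2\int_\Sp|\theta_1|^{p+1}}{(d-1)|\Sp|}=c_*^{1-p}.
\]
When $p=p_*$, Step 3 produces no solution of type (M), so this proves the last assertion of the lemma.

\smallskip
\emph{Step 3: exponential decay.} Suppose that $|v|\le Ce^{-\sigma t}$ for some $\sigma\in(0,\kappa)$. Take any $\sigma'\in(\sigma,\kappa)$ with $\sigma'\le\min\{\sigma+2,p\sigma\}$ and $\kappa-\sigma'\notin\Z$. Then $|\mathcal R|\le Ce^{-\sigma't}$. We integrate the second equation in \eqref{eq:system}, forward in time on the degrees $k<\kappa-\sigma'$ and from $+\infty$ on the others. On the degrees $k\ge\kappa$ no homogeneous term appears, because $y\to0$. We then integrate the first equation forward, using $m>\sigma'$. The result is
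\[
v(t)=\sum_{\kappa-\sigma'<k<\kappa}e^{(k-\kappa)t}Y_k+O(e^{-\sigma't})\quad\text{in }L^2(\Sp),\qquad Y_k\in\HH_k .
\]
The operator $\partial_t^2+a\partial_t+\Delta_\Sp+\ell$ maps the remainder to $\mathcal R$, so the expansion also holds uniformly. All degrees in the sum are at least $1$. If some $Y_k\ne0$, the largest such $k$ gives (M). Otherwise we repeat the argument with $\sigma'$ in place of $\sigma$.

If (M) never occurs, every $\sigma<\kappa$ is reached in finitely many steps. This means that $|u|\le C_s|x|^{-s}$ near the origin for every $s>d-2$. Fix such an $s$ with $s<\min\{d-1,d/p\}$. Then $|\Delta u|\le C|x|^{-ps}$ is integrable on a small punctured ball. Let $w$ be the Newtonian potential of $-\Delta u$ restricted to that ball. It is $O(|x|^{-s'})$ for every $s'>\max\{ps-2,0\}$, and it is bounded if $ps<2$. Since $ps<d$, it follows that $w=o(\G)$.

The function $u-w$ is harmonic in the punctured ball and is $o(|x|^{1-d})$. Hence it is the sum of a bounded function and $q$ times the fundamental solution of $-\Delta$, for some $q\in\R$. So $u/\G\to q$. If $q=0$, then $u=w+O(1)$, and $s$ can be replaced by $s'$. Since $s<d/p<m$, finitely many repetitions show that $u$ is bounded. The singularity is then removable. \qed

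\end{document}
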